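# Triangulating analytic curves by specialization

Claude

*Autonomous unpublished manuscript*

## (Brief) introduction

This text gives a short proof of the main theorem of Ducros's monograph [Duc24, Théorème 5.1.14]: *every quasi-smooth Berkovich curve admits a triangulation*. The ground field is any complete non-archimedean field, possibly trivially valued. The curve need not be compact, strictly analytic or boundaryless. Existence is Theorem 4.2. The other assertions of Ducros's statement, on the splitting of the cells and on skeleta, are Theorem 5.6. We take the foundations of Berkovich's theory for granted, but use no result of [Duc24] and no form of semi-stable reduction.

Analytic proofs of semi-stable reduction go back to [vdP84] and [BL85]. In the local approaches, the hard points are those of type 4. Temkin [Tem10] and Kuhlmann [Kuh19] treat them by analysing wild extensions of degree $p$, and [AW12] likewise rests on $p$-cyclic covers. Ducros uses the graph structure of curves, the Jacobian and étale $\mu_\ell$-torsors. The recent proof of Ducros and Loeser [DL26] is the closest to ours, since it too begins by covering the curve with finitely many charts. It obtains them from the theory of stable completions [HL16], the generalized stability theorem and a construction of atomic Nash discs.

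Here no point of type 4 is ever analysed. The argument has three steps.

- Over a spherically complete field $K$ with value group $\mathbf R_{>0}$, Riemann's inequality provides a standard étale chart at every valuation of the function field. Finitely many charts suffice (2.5).
- The covering property amounts to finitely many polynomial identities with integral coefficients. Tate's Nullstellensatz specializes them from $K$ to the algebraically closed ground field (2.7).
- Away from finitely many points, a chart embeds each connected piece of its domain into the projective line (3.3).

This settles projective curves over an algebraically closed field. The rest of the text passes to arbitrary curves and fields.

As far as we know, the new point is the second step; several other ingredients are borrowed. Theorem 2.7 is a form of the uniformization theorem of [Tem10] and [Kuh19], and the use of Riemann–Zariski spaces follows Zariski and Temkin. Lemma 2.4 is an easy case of the Grauert–Remmert stability theorem, proved by a dimension count familiar from the theory of valued function fields [GMP89]. It is well known that points of type 4 disappear over large fields, and Lemma 2.6 is an instance of Robinson's model completeness, proved by hand. Paracompactness is due to [LvdP95] for rigid curves. The ideas of deriving it from moduli of annuli, and of deriving the complements from a fusion lemma, come from [Duc24].

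## 1. Generalities

### Conventions and reminders

**(1.1)** We fix a complete non-archimedean field $k$, with valuation ring $k^\circ$, residue field $\tilde k$, completed algebraic closure $\bar k$ and absolute Galois group $G$. A *curve* is a separated $k$-analytic space of pure dimension 1. Its set of points of type 2 or 3 is written $X_{[2,3]}$. We write $\partial$ for the topological boundary, $\partial^{\rm an}$ for the analytic boundary, $\mathbf P$ for the analytic projective line and $\eta_r$ for the Gauss point of radius $r$. "Component" means connected component, and "almost all" means all but finitely many.

We use freely the general theory of [Ber90] and [Ber93], and in particular the following facts.

**(1.1.1)** The analytic boundary of an affinoid curve $Y$ is its Shilov boundary. It is a finite subset of $Y_{[2,3]}$, made of points of type 2 if $Y$ is strict and $|k^\times|\neq\{1\}$. It contains the topological boundary of $Y$ in any curve of which $Y$ is an affinoid domain. Hence every compact subset of a curve has a basis of compact neighbourhoods with finite boundary.

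**(1.1.2)** The map $\pi:X_{\bar k}\to X$ is proper and open, and identifies $X$ with $X_{\bar k}/G$. It preserves types, and its fibres over $X_{[2,3]}$ are finite. If $X$ is connected and non-empty, it has a field of constants $\mathfrak s(X)$, finite and separable over $k$. The components of $X_{\bar k}$ are the spaces $X\times_{\mathfrak s(X)}\bar k$, for the various embeddings of $\mathfrak s(X)$ [Duc09].

**(1.1.3)** Finite étale covers of a germ $(X,x)$ are equivalent to finite étale $\mathscr H(x)$-algebras [Ber93, Theorem 3.4.1]. Every point of a quasi-smooth affinoid space has an affinoid neighbourhood which is an affinoid domain of a smooth space [Duc18, Theorem 5.4.6].

**(1.2)** Let $Z$ be a closed subset of a curve $X$, and let $N$ be a relatively compact open subset with $\partial N\cap Z=\emptyset$. The compact set $\partial N$ meets only finitely many components of $X\setminus Z$. Therefore *almost all the components of $X\setminus Z$ that meet $N$ are contained in $N$*.

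### Planar curves

**(1.3)** A *closed disc* of $\mathbf P$ is the image of some $\{|T|\le r\}$, with $r>0$, under a homography. A curve is *planar* if it is isomorphic to the complement in $\mathbf P$ of a finite non-empty family of disjoint closed discs. These are its *holes*, and they correspond bijectively to its ends.

With one hole we get a *disc* $\{|T|<R\}$. With two holes we get an *annulus* $\{r<|T|<R\}$, whose *skeleton* is $\{\eta_s\}_{r<s<R}$ and whose *modulus* is $R/r$. The complement of the skeleton is a disjoint union of discs. If a planar curve $U$ is presented so that $\{|T|\ge R\}$ is a hole, any annulus $\{r<|T|<R\}$ contained in $U$ is called a *collar* of the corresponding end.

**(1.3.1)** An invertible function on an annulus has the form $aT^n(1+u)$ with $|u|<1$ everywhere, and it is a coordinate exactly when $n=\pm1$. So the skeleton and the modulus are intrinsic. On a disc $\{|T|<R\}$, any function $f$ with $\sup|f-T|<R$ is a coordinate, and the absolute value of any coordinate has the form $|a|\,|T-c|$.

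**(1.3.2)** Let $U$ be a relatively compact planar open subset of a curve. Then *each end of $U$ converges to a point*, and $\partial U$ is the set of these limits. Indeed, let $x$ be adherent to all the collars of the end, and let $N$ be a neighbourhood of $x$ with finite boundary. Small collars are connected, meet $N$ and avoid $\partial N$, so they lie in $N$.

**(1.4)** Suppose $k$ algebraically closed. The following facts are read off from the tree $\mathbf P$.

The planar curves are the components of the sets $\mathbf P\setminus\Theta$, with $\Theta\subset\mathbf P_{[2,3]}$ finite and non-empty. For a given $\Theta$, almost all these components are discs. Likewise, if $U$ is planar and $\Theta\subset U_{[2,3]}$ is finite, the components of $U\setminus\Theta$ are planar and almost all of them are discs. For $z\in U_{[2,3]}$, a component of $U\setminus\{z\}$ which is an annulus is a collar of $U$.

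Call $z\in U$ a *fork* if at least three components of $U\setminus\{z\}$ are not relatively compact in $U$. The forks are the branch points of the finite tree spanned by the ends. They are finite in number and of type 2, and their complement is a disjoint union of discs and finitely many annuli.

## 2. Commutative algebra: charts of a function field

*In this section $k$ is algebraically closed and non-trivially valued, and $F$ is a function field in one variable over $k$.*

### Charts and atlases

**(2.1)** Let $\mathrm{Zar}(F)$ be the set of valuation rings of $F$ that contain $k^\circ$. It is quasi-compact for the topology generated by the sets $\{\mathcal O : f\in\mathcal O\}$ [Mat86, Theorem 10.5].

A *chart* is a triple $(t,y,\chi)$, where $F=k(t,y)$ and $\chi\in k(t)[Y]$ is monic, with $\chi(y)=0$ and $\chi'(y)\neq0$. To it we attach the finite set $E\subset F^\times$ consisting of $1/\chi'(y)$ and the non-zero coefficients of $\chi$. The chart *covers* a ring $\mathcal O\in\mathrm{Zar}(F)$ if $E\subset\mathcal O$; this is an open condition. An *atlas* is a finite family of charts covering all of $\mathrm{Zar}(F)$.

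**(2.2) Lemma.** *Charts with attached sets $E_1,\dots,E_N$ form an atlas if and only if, for every $e=(e_i)\in\prod E_i$, there is a polynomial $Q_e\in k^\circ[Z_1,\dots,Z_N]$ without constant term such that*
$$Q_e(1/e_1,\dots,1/e_N)=1.$$

*Proof.* A valuation ring contains none of the $E_i$ if and only if, for some $e$, its maximal ideal contains every $1/e_i$. Fix $e$. By Chevalley's extension theorem [Mat86, Theorem 10.2], such a ring exists in $\mathrm{Zar}(F)$ if and only if the $1/e_i$ generate a proper ideal of $k^\circ[1/e_1,\dots,1/e_N]$. □

**(2.3) Lemma.** *Let $\Phi$ be a function field in one variable over an algebraically closed field $\kappa$. Let $P$ be a closed point of its smooth projective curve, let $t$ be a uniformizer at $P$, and set $n=[\Phi:\kappa(t)]$. There exists $y\in\mathfrak m_P$ whose characteristic polynomial over $\kappa(t)$ belongs to $Y(Y-1)^{n-1}+\mathfrak m_P[Y]$.*

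*Proof.* Choose $y$ with value $0$ at $P$ and value $1$ at the other zeros of $t$. The semi-local ring $A$ of the zeros of $t$ is free of rank $n$ over $\kappa[t]_{(t)}$, and $A/tA=\kappa\times\prod_{Q\ne P}\mathcal O_Q/t$. The element $y$ vanishes on the first factor, and $y-1$ is nilpotent on the others. □

### The case of a big field

Call $k$ *big* if it is moreover spherically complete with $|k^\times|=\mathbf R_{>0}$. Every finite-dimensional normed space over a big field has an orthonormal basis [BGR84, §2.4.4]. Every $k$ has a big extension: enlarge the value group, take an algebraic closure, then take a maximal immediate extension.

**(2.4) Lemma.** *Suppose $k$ big. Let $t\in F\setminus k$ and $n=[F:k(t)]$. Let $|\cdot|_1,\dots,|\cdot|_m$ be the extensions to $F$ of the Gauss norm of $k(t)$, with residue fields $\tilde F_1,\dots,\tilde F_m$. Set $\|\cdot\|=\max|\cdot|_i$ and $\tilde F=\prod\tilde F_i$.*

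*Then $\tilde F$ has dimension $n$ over $\tilde k(\tilde t)$. If $\|y\|\le1$, the characteristic polynomial of $y$ over $k(t)$ has integral coefficients and reduces to that of $\tilde y\in\tilde F$.*

*Proof.* By weak approximation, the unit ball of $F$ surjects onto $\tilde F$. Lifts of elements that are linearly independent over $\tilde k(\tilde t)$ are orthonormal over $k(t)$. Setting $n_i=[\tilde F_i:\tilde k(\tilde t)]$, we thus have $\sum n_i\le n$.

Let $D$ be the polar divisor of $t$ in $F$, and $D_i$ that of $\tilde t$ in $\tilde F_i$. Their degrees are $n$ and $n_i$. Let $d\geq 1$, let $f\in L(dD)$ with $\|f\|\le1$, and let $Y^n+a_1Y^{n-1}+\dots+a_n$ be the characteristic polynomial of $f$. The function $f$ is integral over $k[t]$ and over the Gauss valuation ring, and $f/t^d$ is integral over $k[1/t]$. Hence $a_j\in k^\circ[t]$ and $\deg a_j\le jd$. Reducing the equation of $f$, we find that $\tilde f\in\prod L(dD_i)$.

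An orthonormal basis of $L(dD)$ has linearly independent reductions. If $g$ is the genus of $F$, Riemann's inequality therefore gives
$$nd+1-g\ \le\ \dim L(dD)\ \le\ \sum_i\dim L(dD_i)\ \le\ d\sum_i n_i+m .$$
Letting $d$ tend to infinity yields $\sum n_i=n$. A basis of $\tilde F$ thus lifts to an orthonormal basis of $F$ over $k(t)$. In this basis the matrix of $y$ is integral and reduces to that of $\tilde y$. □

**(2.5) Proposition.** *If $k$ is big, $F$ has an atlas.*

*Proof.* By quasi-compactness it suffices to cover one ring $\mathcal O\in\mathrm{Zar}(F)$. We shall find a valuation ring of $F$ whose maximal ideal $\mathfrak m$ is contained in $\mathcal O$, together with $t\in F\setminus k$ and $y\in\mathfrak m$, such that the characteristic polynomial $\chi$ of $y$ over $k(t)$ satisfies
$$\chi\in Y(Y-1)^{n-1}+\mathfrak m[Y].\tag{$*$}$$
This is enough. Indeed $\chi'(y)\in\pm1+\mathfrak m$, so $1/\chi'(y)$ and the coefficients of $\chi$ lie in $\mathbf Z+\mathfrak m\subset\mathcal O$. Moreover $\chi$ is a power of the minimal polynomial of $y$ and has $y$ as a simple root, so $F=k(t,y)$.

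**(2.5.1)** *The case where $\mathcal O=F$, or $\mathcal O\subset\mathcal O_P$ for a closed point $P$.* Then $\mathfrak m_P\subset\mathcal O$, with $P$ arbitrary if $\mathcal O=F$, and Lemma 2.3 applies.

**(2.5.2)** *The remaining case.* The valuation ring $k\cdot\mathcal O$ contains $k$ and is none of the $\mathcal O_P$, so it equals $F$. Since $\mathcal O\neq F$, we have $\mathcal O\cap k=k^\circ$. Thus the value group of $\mathcal O$ contains $\mathbf R_{>0}$, and each of its elements lies between two positive reals. Taking standard parts gives an absolute value $|\cdot|_1$ on $F$ which extends that of $k$ and whose ring contains $\mathcal O$. Consequently $\mathcal O$ is the preimage of a valuation ring of the residue field $\tilde F_1$ containing $\tilde k$.

The field $\tilde F_1$ is a function field in one variable over $\tilde k$. To see this, let $s$ be the quotient of the two vectors of an orthonormal basis of a $k$-plane in $F$. Then $\tilde s\notin\tilde k$, so $|\cdot|_1$ induces the Gauss norm on $k(s)$, and $\tilde F_1$ is finite over $\tilde k(\tilde s)$.

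It follows that $\mathcal O$ contains the preimage of $\mathcal O_P$ for some closed point $P$ of the curve of $\tilde F_1$. Let $\mathfrak m$ be the preimage of $\mathfrak m_P$, and let $t$ lift a uniformizer at $P$. Then $|\cdot|_1$ extends the Gauss norm of $k(t)$, and we may use the notation of 2.4. Take $\tilde y_1\in\tilde F_1$ as in Lemma 2.3, and let $y$ lift $(\tilde y_1,1,\dots,1)\in\tilde F$. Then $y\in\mathfrak m$, and $(*)$ follows from Lemma 2.4. □

### Specialization

**(2.6) Lemma.** *Let $K$ be a complete valued extension of $k$, let $F_K=\mathrm{Frac}(K\otimes_kF)$, and let $\mathcal E\subset F_K^\times$ be finite. There exist an $F$-subalgebra $R$ of $F_K$ with $\mathcal E\subset R^\times$, and an $F$-algebra morphism $\varphi:R\to F$, such that $\varphi(\mathcal E\cap K)\subset k$ and $\varphi(\mathcal E\cap K^\circ)\subset k^\circ$.*

*Proof.* Write each element of $\mathcal E$ as a quotient of two sums $\sum b\otimes f$, in each of which the $b$ belong to $K^\times$ and the $f$ are linearly independent over $k$. For $b\in\mathcal E\cap K$, use $(b\otimes1)/(1\otimes1)$. Let $b_1,\dots,b_s$ be all the coefficients that occur, together with their inverses. Choose $c_j\in k^\times$ with $|b_j|\le|c_j|$, taking $c_j=1$ when $|b_j|\le1$.

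Let $B$ be the image of the morphism $k\{T_1,\dots,T_s\}\to K$ that sends $T_j$ to $b_j/c_j$. By Tate's Nullstellensatz, the kernel of this morphism has a zero in $(k^\circ)^s$. We obtain a $k$-morphism $\varphi:B\to k$ with $|\varphi(b_j)|\le|c_j|$.

The $b_j$ are units of $B$, so $\varphi\otimes\mathrm{id}:B\otimes_kF\to F$ kills none of our sums. Take for $R$ the localization of $B\otimes_kF$ at the kernel of $\varphi\otimes\mathrm{id}$. □

**(2.7) Theorem.** *The field $F$ has an atlas.*

*Proof.* Let $K$ be a big extension of $k$. By 2.5, the field $F_K$ has an atlas $(t_i,y_i,\chi_i)_{i\le N}$ over $K$, with attached sets $E_i$. Consider the following finite list of identities in $F_K$:

a) the equations $\chi_i(y_i)=0$;

b) an expression $p(t_i)/q(t_i)$ for each coefficient of each $\chi_i$;

c) for each $i$, an expression $p(t_i,y_i)/q(t_i,y_i)$ for each member of a fixed finite set of generators of $F$ over $k$;

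d) the identities $Q_e(1/e_1,\dots,1/e_N)=1$ of Lemma 2.2.

Here the $p$ and $q$ are polynomials over $K$, and the $Q_e$ are polynomials over $K^\circ$. Let $\mathcal E$ consist of the non-zero elements among the $t_i$, the $y_i$, the members of the $E_i$, the denominators in b) and c), and the coefficients of all the $p$, $q$ and $Q_e$.

Apply the morphism $\varphi$ of Lemma 2.6 to these identities. Since $\varphi$ fixes $F$, c) gives $F=k(\varphi t_i,\varphi y_i)$. By a) and b), the triple $(\varphi t_i,\varphi y_i,\varphi\chi_i)$ is then a chart of $F$, with attached set $\varphi(E_i)\subset F^\times$. By d) and Lemma 2.2, these charts form an atlas. □

## 3. Curves over an algebraically closed field

*In this section $k$ is algebraically closed; its absolute value may be trivial.*

### Dissections

**(3.1)** If $S$ is a closed discrete subset of a curve $X$, its *cells* are the components of $X\setminus S$. We call $S$ a *dissection* if $S\subset X_{[2,3]}$, its cells are planar and relatively compact, and those which are not discs form a locally finite family. A dissection is *fine* if all its cells are discs or annuli.

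**(3.2)** We shall use three operations.

**(3.2.1)** *Any closed discrete set $S'\subset X_{[2,3]}$ containing a dissection $S$ is a dissection.* Each cell of $S$ contains finitely many points of $S'$. By 1.4 it is cut into planar pieces, almost all of which are discs. It remains to check local finiteness at a point $x\in S$. Apply 1.2 to a neighbourhood $N$ of $x$ with $\overline N\cap S'=\{x\}$: almost all the cells of $S$ that meet $N$ are left uncut.

**(3.2.2)** *Adding to a dissection the forks of its cells gives a fine dissection.* Discs have no forks, so the added set is locally finite, and 1.4 and 3.2.1 apply.

**(3.2.3)** *If $X$ is a locally finite union of affinoid domains $Y_j$ with dissections $S_j$, then $S=\bigcup S_j$ is a dissection of $X$.* Planar curves are boundaryless, so $S_j\supset\partial^{\rm an}Y_j\supset\partial Y_j$. Every cell of $S$ is therefore a cell of $S\cap Y_j$ in $Y_j$ for some $j$, and we conclude by 3.2.1.

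**(3.3) Proposition.** *If $C$ is a smooth connected projective algebraic curve, then $C^{\rm an}$ has a dissection made of points of type 2.*

*Proof.* If $k$ is trivially valued, take the single point given by the trivial absolute value of $k(C)$. Its cells are indexed by the closed points $P$ of $C$. A uniformizer $t$ at $P$ maps the corresponding cell $W$ onto the unit disc by a finite flat morphism of degree 1, so $W$ is a disc.

Suppose now that $|k^\times|\ne\{1\}$, and choose an atlas of $k(C)$.

**(3.3.1)** *Study of one chart $(t,y,\chi)$.* Let $E$ be its attached set, and let
$$Z=\{x\in C^{\rm an}: |e(x)|\le1\text{ for all }e\in E\}.$$
Choose a finite non-empty set $\Theta\subset\mathbf P$ of points of type 2 that contains $t(f^{-1}(\eta_1))$ for every $f\in E\cup\{y\}$. Let $W$ be a component of $C^{\rm an}\setminus t^{-1}(\Theta)$ that meets $Z$. It is finite and flat over a component $V$ of $\mathbf P\setminus\Theta$. We claim that $t:W\to V$ *is an isomorphism*.

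Each $f\in E\cup\{y\}$ maps $W$ into one component of $\mathbf P\setminus\{\eta_1\}$. At a point of $W\cap Z$, all these functions have absolute value at most 1; for $y$, this holds because $\chi$ is monic. Hence $W\subset Z$, and $|y-c|<1$ on $W$ for some $c\in k^\circ$.

The extension $k(C)/k(t)$ is separable and generated by $y$. We may thus choose $v\in V(k)$ above which $t$ is unramified and $y$ is injective. Let $\chi_v\in k^\circ[Y]$ be the value of $\chi$ at $v$. If $w\ne w'$ were two points of $W$ above $v$, then $y(w)$ and $y(w')$ would be distinct roots of $\chi_v$ with the same reduction. This would give $|\chi_v'(y(w))|<1$, contradicting $w\in Z$. So the degree is 1.

In particular all these sets $W$ are planar, and almost all of them are discs.

**(3.3.2)** *Conclusion.* A point $x\in C^{\rm an}$ defines the ring $\{f:|f(x)|\le1\}\in\mathrm{Zar}(k(C))$, so the sets $Z$ of the various charts cover $C^{\rm an}$. Let $S$ be the union of the corresponding finite sets $t^{-1}(\Theta)$. Every cell of $S$ meets some $Z$, and is therefore a component of $W\setminus S$ for some $W$ as above. By 1.4, $S$ is a dissection. □

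### Quasi-smooth curves

**(3.4)** Let $X$ be a quasi-smooth curve. Call an affinoid domain $Y$ of $X$ *algebraic* if it is isomorphic to an affinoid domain of some $C^{\rm an}$ as above. Such a $Y$ has a dissection: add $\partial^{\rm an}Y$ to the dissection of 3.3 and intersect with $Y$. This dissection consists of points of type 2 if $Y$ is strict and $|k^\times|\ne\{1\}$.

**(3.4.1)** *Every point $x$ of an affinoid domain of $X$ has an algebraic affinoid neighbourhood in that domain.* By 1.1.3 it suffices to show that a smooth germ $(X',x)$ is a germ of some $C^{\rm an}$. Choose an étale morphism $(X',x)\to(\mathbf P,z)$. If $z$ is rigid, it is an isomorphism. Otherwise $k(T)$ is dense in $\mathscr H(z)$. By Krasner's lemma, $\mathscr H(x)=\mathscr H(z)\otimes_{k(T)}k(C)$ for some finite separable cover $C\to\mathbf P^1$, and 1.1.3 concludes.

**(3.4.2)** Call *patch* a finite union of algebraic affinoid domains. By 3.4.1, every compact subset of $X$ has a basis of neighbourhoods that are patches. If $X$ is strictly analytic and $|k^\times|\neq\{1\}$, strict domains suffice.

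By 3.2, a patch $N$ has a fine dissection containing $\partial N$ and any prescribed finite subset of $N_{[2,3]}$. This dissection and the skeleta of its annuli form a finite graph. Each component of the complement of the graph in $N$ is a disc, and has a single boundary point. Hence the graph contains every loop of $N$, and every segment of $N$ whose endpoints lie on it.

**(3.5) Proposition.** *A connected quasi-smooth curve $X$ is $\sigma$-compact.*

*Proof.* By an *arc* we mean a segment of $X$, possibly reduced to a point, whose endpoints lie in $X_{[2,3]}$.

**(3.5.1)** *Lengths.* Let $\gamma$ be an arc. Choose a patch $N$ that is a neighbourhood of $\gamma$, with a fine dissection containing $\partial N$ and the endpoints of $\gamma$. By 3.4.2, $\gamma$ is a union of vertices and edges of the graph. Define its length as the sum of the logarithms of the moduli of the corresponding annuli.

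Such an annulus is determined by its skeleton $I$, being the component of $X\setminus(\overline I\setminus I)$ that contains $I$. Moreover moduli multiply under subdivision. So the length does not depend on the choices, and it is additive.

For $z\in X_{[2,3]}$, let $B(z,r)$ be the union of the arcs of length at most $r$ starting from $z$. Let $\rho(z)$ be the supremum of the $r\in[0,1]$ for which $B(z,r)$ is relatively compact. With $\gamma$ and $N$ as above, an arc joining $\gamma$ to $\partial N$ must run through a whole edge of the graph. Hence $\rho$ *has a positive lower bound on every arc*.

**(3.5.2)** *Exhaustion.* Fix $x_0\in X_{[2,3]}$. Choose patches $N_0\subset N_1\subset\cdots$ such that $x_0\in N_0$ and $N_{n+1}$ contains $B(z,\rho(z)/2)$ for each of the finitely many $z\in\partial N_n$.

Let $\gamma$ be an arc starting from $x_0$, with $\rho\ge\delta>0$ on $\gamma$. If $\gamma\not\subset N_n$, the longest initial segment of $\gamma$ contained in $N_n$ ends on $\partial N_n$. Then $N_{n+1}$ contains either $\gamma$ or an initial segment longer by $\delta/2$. Thus $\gamma\subset N_n$ for large $n$, and so $X_{[2,3]}\subset\bigcup N_n$.

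Any other point $x$ lies in a relatively compact disc whose boundary point belongs to $X_{[2,3]}$ (3.4.2), hence to some $N_n$. Then $x$ lies in $N_n$ or in a relatively compact component of $X\setminus N_n$. For fixed $n$, the union of these components is relatively compact, by 1.2 applied to a neighbourhood of $N_n$. □

## 4. Triangulations

*The field $k$ is again arbitrary, and $X$ is a quasi-smooth curve.*

**(4.1)** Let $g\in G$ stabilize a disc or an annulus of $X_{\bar k}$ with coordinate $T$. Then $g^*T$ is a coordinate with the same range of absolute values, and 1.3.1 applies. On a disc, $|g^*T|=|T-c|$, where $c$ lies in the orbit of the origin. On an annulus $\{r<|T|<R\}$ there are two possibilities:

- $|g^*T|=|T|$, and $g$ fixes the skeleton pointwise;
- $|g^*T|=rR/|T|$ with $rR\in|\bar k^\times|$, and we say that $g$ *flips* the annulus.

We now recall the definitions of [Duc24]. A connected non-empty curve $U$ is a *virtual disc* if the components of $U_{\bar k}$ are discs. It is a *virtual annulus* if they are annuli that no element of $G$ flips; its skeleton is then the image of theirs. In either case, $U$ is *gently* virtual if $U\times_{\mathfrak s(U)}L$ is a disc or an annulus over some finite extension $L$ of $\mathfrak s(U)$, required to be separable when $|k^\times|\neq\{1\}$.

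A *triangulation* of $X$ is a closed discrete subset of $X$, contained in $X_{[2,3]}$, whose cells are relatively compact virtual discs or virtual annuli.

**(4.2) Theorem.** *Every closed discrete subset $\Sigma$ of $X$ contained in $X_{[2,3]}$ lies in a triangulation of $X$. If $|k^\times|\ne\{1\}$, if $X$ is strictly analytic and if $\Sigma$ consists of points of type 2, this triangulation can be chosen to consist of points of type 2.*

*Proof.* By 3.4.2 and 3.5, $X_{\bar k}$ is a locally finite union of algebraic affinoid domains. It therefore has a dissection $S_0$ (3.2.3), which we may take to consist of points of type 2 in the strict case.

By 1.1.2, the set $\pi^{-1}(\pi(S_0)\cup\Sigma)$ meets every compact set in finitely many points. It is thus a $G$-stable dissection (3.2.1). Add the forks of its cells. They are of type 2 and are defined topologically, so we obtain a $G$-stable fine dissection.

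Finally, in each cell $\{r<|T|<R\}$ that some element of $G$ flips, add the midpoint $\eta_{\sqrt{rR}}$. This point does not depend on the coordinate, and it is of type 2 by 4.1. An element flipping the cell exchanges its two halves, so neither half is flipped.

We now have a $G$-stable fine dissection $S_1$ with no flipped cell. The set $\pi(S_1)$ is closed and discrete, and contains $\Sigma$. If $U$ is one of its cells, the components of $U_{\bar k}$ are cells of $S_1$, and each of them surjects onto $U$. So $U$ is a relatively compact virtual disc or virtual annulus. □

**(4.3)** *Remark.* For a smooth projective curve over an algebraically closed, non-trivially valued field, 3.3 and 3.2.2 already give a semistable vertex set in the sense of [BPR13]. The passage from triangulations to semi-stable models is classical, and we do not repeat it; see [BPR13, §4] and [Duc24, Chapter 6].

## 5. Complements: splitting of the cells and skeleta

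### A fusion lemma

**(5.1) Lemma.** *Let $U_1$ and $U_2$ be planar open subsets of a curve. Suppose that $A=U_1\cap U_2$ is a collar of an end of $U_1$ and of an end of $U_2$, and that these are the two opposite ends of $A$. Then $U_1\cup U_2$ is planar or isomorphic to $\mathbf P$.*

*Proof.* Fill in all the other holes of $U_1$ and $U_2$. We obtain two discs, which we can write as $\{|T|<b\}$ and $\{a<|T'|\le\infty\}$. After rescaling $T'$, we have $A=\{a<|T|<b\}$ and $T'=T(1+u)$ on $A$, with $|u|<1$. Gluing the discs along $A$ gives a smooth connected proper curve $Q$.

Fix $\rho\in\,]a,b[$ and let $Z=\{|T|=\rho\}$. Consider the continuous linear endomorphism of $\mathscr O(Z)$ that fixes $T^i$ for $i\ge0$ and sends $T^i$ to $T'^i$ for $i<0$. Its distance to the identity is at most $\|u\|_Z<1$, so it is bijective. Hence on $Z$ we can write
$$T'=g_1(T)+g_2(1/T'),$$
where the power series converge on $\{|T|\le\rho\}$ and $\{|T'|\ge\rho\}$ respectively. The functions $g_1(T)$ and $T'-g_2(1/T')$ glue to a meromorphic function on $Q$ with exactly one pole, which is simple. It defines a finite morphism $Q\to\mathbf P$ of degree 1, that is, an isomorphism.

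Let $\Delta$ be one of the filled holes. By a homography, send its centre to $0$ and the centre of the opposite disc to $\infty$. The boundary point of $\Delta$ separates $0$ from $\infty$, so it is some $\eta_r$. Since $Q\setminus\Delta$ is connected, $\Delta=\{|T|\le r\}$. Thus all the filled holes are closed discs of $\mathbf P$. □

### Splitting of the cells

**(5.2) Proposition.** *Every cell $U$ of a triangulation of a quasi-smooth curve $X$ is gently virtual.*

*Proof.* Let $k'$ be the separable closure of $k$ if $|k^\times|\ne\{1\}$, and its algebraic closure otherwise. It is dense in $\bar k$. We may replace $k$ by a finite subextension of $k'$, and $U$ by a component of its preimage. So assume that $U_{\bar k}$ is connected, with coordinate $T$.

By 4.1, $G$ preserves $|T|$ on a region $\{r<|T|<R\}$ with $r>0$. For an annulus this region is all of $U_{\bar k}$. For a disc, choose $r$ so that $\{|T|\le r\}$ contains the orbit of the origin, which is compact.

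Note also that if $A\subset U$ is open and $f\in\mathscr O(A)$ is a coordinate on a disc or annulus $A_{\bar k}$, then $f$ is a coordinate on $A$. Indeed, the morphism from $A$ to the corresponding disc or annulus over $k$ is boundaryless and topologically proper, with finite fibres. It is therefore finite, and its degree is 1.

**(5.2.1)** *The ends.* Consider an end of $U_{\bar k}$, and let $x$ be its limit, which is of type 2 or 3. Small collars are connected and avoid any given finite set. By 1.1.1, they lie in $Y_{\bar k}$ for some affinoid domain $Y$ of $X$. Smaller ones lie in an algebraic neighbourhood of $x$ in $Y_{\bar k}$, and then in one of the sets $W$ of the proof of 3.3. On $W$, a rational function $t$ is an open immersion into $\mathbf P$.

By 1.4, a homography $\tau$ of $t$ is then a coordinate on a small collar. Being rational, $\tau$ is invertible near $x$ in $Y_{\bar k}$. Now $\mathscr O(Y)\otimes_kk'$ is dense in $\mathscr O(Y_{\bar k})$. After a finite extension of $k$, we can thus find $g,h\in\mathscr O(Y)$ such that $|g/(h\tau)-1|<1$ at $x$, hence on a smaller collar. The function $g/h$ is a coordinate on that collar, which therefore descends to an annulus over $k$.

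**(5.2.2)** *The core.* Choose such collars, disjoint, one for each end. Choose a relatively compact $U'\subset U_{\bar k}$ of the form $\{r'<|T|<R'\}$, or $\{|T|<R'\}$ in the case of a disc, that overlaps them. Let $Z$ be a finite union of affinoid domains $Z_i$ of $U$ that contains $\pi(U')$.

The ring $\mathscr O(Z)$ is the kernel of $\prod\mathscr O(Z_i)\to\prod\mathscr O(Z_i\cap Z_j)$, and $\widehat\otimes_k\bar k$ preserves kernels [Gru66]. So $\mathscr O(Z)\otimes_kk'$ is dense in $\mathscr O(Z_{\bar k})$. After a finite extension of $k$, there exists $f\in\mathscr O(Z)$ with $\sup|f-T|<r$. This function is a coordinate on $U'$, so $U'$ descends to a disc or an annulus over $k$.

One or two applications of Lemma 5.1 now show that $U$ is planar over $k$. Having one or two ends, it is a disc or an annulus. □

### A criterion for planarity

**(5.3)** The *genus* of a point of type 2 is that of the residue curve at any of its preimages over $\bar k$. Points of type 3 have genus 0.

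**(5.4) Proposition.** *Suppose $k$ algebraically closed and $X$ quasi-smooth. Let $U$ be a connected, relatively compact open subset whose boundary is a finite non-empty subset of $X_{[2,3]}$. If $U$ contains no loop, no point of $\partial^{\rm an}X$ and no point of positive genus, then $U$ is planar.*

*Proof.* We first work locally, then fuse.

**(5.4.1)** *Every $x\in U_{[2,3]}$ has a neighbourhood that is isomorphic to an open subset of $\mathbf P$.* Since $x\notin\partial^{\rm an}X$, the germ $(X,x)$ is a germ of some $C^{\rm an}$ (3.4.1). If $x$ is of type 3, we conclude by 3.3. If $x$ is of type 2 and $k$ is trivially valued, then $C$ is the residue curve at $x$, so $C\simeq\mathbf P^1$.

Otherwise choose a chart $(t,y,\chi)$ covering $x$, normalized so that $t(x)=\eta_1$. The extension $\mathscr H(x)/\mathscr H(\eta_1)$ is generated by $y$, and it is unramified by Hensel's lemma. Its residue field has the form $\tilde k(s)$, and $\tilde t=\tilde h(s)$ for a separable rational function $\tilde h$.

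Lift $\tilde h$ to a rational function $h$ of the same degree. The cover $h:(\mathbf P,\eta_1)\to(\mathbf P,\eta_1)$ induces an unramified extension with the same residue extension. By 1.1.3, $(X,x)\simeq(\mathbf P,\eta_1)$.

**(5.4.2)** *Fusion.* Choose a patch that is a neighbourhood of $\overline U$, with a fine dissection $S\supset\partial U$. If $S\cap U=\emptyset$, then $U$ is a cell and we are done.

Otherwise let $x\in S\cap U$. Choose a connected open neighbourhood $N$ of $x$ whose closure is compact, meets $S$ only at $x$, and lies in an open subset of $U$ that embeds into $\mathbf P$. As $U$ has no loop, no annulus has both ends at $x$. By 1.2, almost all the cells adjacent to $x$ are discs contained in $N$; call the other adjacent cells *exceptional*.

Let $N_x$ be the union of $x$, of these discs, and of a small collar at $x$ in each exceptional cell. It is a connected open subset of $N$, whose boundary is finite, non-empty and made of points of type 2 or 3. So $N_x$ is planar by 1.4. With small enough collars, the $N_x$ are pairwise disjoint.

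The $N_x$ and the exceptional cells form a finite cover of $U$. Its nerve is a tree, because $U$ is connected and has no loop. Adjoin the members one at a time along this tree. At each step the intersection is a single annulus, which is a collar of both sides at opposite ends (1.4). Lemma 5.1 applies, and $U$, which is not compact, is planar. □

### Skeleta and nodes

**(5.5)** Let $X$ be a quasi-smooth curve over an arbitrary $k$. Let $\Gamma$ be a closed subset of $X$ which is a locally finite graph contained in $X_{[2,3]}$. Following [Duc24], $\Gamma$ is *analytically admissible* if the components of $X\setminus\Gamma$ are relatively compact virtual discs. A point $x\in\Gamma$ is a *node* if one of the following holds:

- $x\in\partial^{\rm an}X$;
- the valence of $\Gamma$ at $x$ is not 2;
- $x$ has positive genus;
- the function $z\mapsto\operatorname{card}\pi^{-1}(z)$ on $\Gamma$ is not constant near $x$.

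**(5.6) Theorem.**

i) *Let $S$ be a triangulation of $X$, and let its skeleton $\Gamma$ be the union of $S$ and of the skeleta of its virtual annuli. Then $\Gamma$ is an analytically admissible, locally finite graph contained in $X_{[2,3]}$. Its nodes belong to $S$, and $\Gamma\setminus S$ is a disjoint union of relatively compact open intervals.*

ii) *Conversely, let $\Gamma$ be such a graph. Let $S$ be a closed discrete subset of $\Gamma$ containing its nodes, such that $\Gamma\setminus S$ is a disjoint union of relatively compact open intervals. Then $S$ is a triangulation with skeleton $\Gamma$.*

iii) *The cells of every triangulation of $X$ are gently virtual.*

*Proof.* Assertion iii) is Proposition 5.2.

**(5.6.1)** *Proof of i).* Let $x\in\pi^{-1}(S)$. By 3.4.2, $x$ has a relatively compact open neighbourhood $N$ without loops such that $\overline N\cap\pi^{-1}(S)=\{x\}$. An annular cell contained in $N$ would have both ends at $x$, and would produce a loop. By 1.2, only finitely many annular cells meet $N$. Hence the virtual annuli of $S$ form a locally finite family.

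By 4.1, the skeleton of each of them is an open interval, along which $\operatorname{card}\pi^{-1}$ is constant. Its points have genus 0 and are not in $\partial^{\rm an}X$, and its ends converge to points of $S$. So $\Gamma$ is a closed, locally finite graph whose nodes lie in $S$. Finally, the components of $X_{\bar k}\setminus\pi^{-1}(\Gamma)$ are relatively compact discs, so $\Gamma$ is analytically admissible.

**(5.6.2)** *Proof of ii).* By 1.3.2, applied over $\bar k$, each component of $X\setminus\Gamma$ has a single boundary point. Sending it to that point defines a retraction $r:X\to\Gamma$. This map is continuous, since $r(N)\subset N$ for every connected open set $N$ that meets $\Gamma$.

It is also proper. Indeed, let $N$ be a compact neighbourhood with finite boundary of a compact set $\Delta\subset\Gamma$. The virtual discs attached to $\Delta$ lie in $N$, except for the finitely many that meet $\partial N$, and those are relatively compact. In the same way we get a proper retraction $\bar r:X_{\bar k}\to\pi^{-1}(\Gamma)$.

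The cells of $S$ are thus the virtual discs attached to $S$, and the relatively compact sets $r^{-1}(I)$, where $I$ is a component of $\Gamma\setminus S$. Since $I$ contains no node, the open map $\pi^{-1}(I)\to I$ has fibres of constant finite cardinality. It is therefore a covering, necessarily trivial.

The components of $r^{-1}(I)_{\bar k}$ are the sets $\bar r^{-1}(J)$, where $J$ is a sheet of this covering. Each of them satisfies the hypotheses of 5.4, and so is planar. Like $J$, it has two ends, so it is an annulus with skeleton $J$. An element of $G$ that stabilizes it fixes $J$ pointwise, and does not flip it. Hence $r^{-1}(I)$ is a virtual annulus with skeleton $I$. □
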